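\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\asdim}{asdim}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Higes' theorem]{A short proof of Higes' theorem on the
Assouad-Nagata dimension of locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higes showed that the following two questions have affirmative answers:
\begin{enumerate}
\item Can a locally finite group with a proper left invariant metric have any
prescribed Assouad-Nagata dimension?
\item Can the Assouad-Nagata dimension of a space be positive when it vanishes
on every asymptotic cone?
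\end{enumerate}
The first answer is his main theorem, and we give a short proof of it. The upper
bound is one application of the pigeonhole principle. The lower bound takes
place in a finite cube. The only result assumed is Brouwer's fixed point
theorem.

The same two estimates answer the second question, with a locally finite example
in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Introduction}

The Assouad-Nagata dimension \cite{Assouad}, \cite{Lang} is the variant of
asymptotic dimension in which the pieces of a cover must have size linear in the
scale. The two invariants can be far apart: Nowak \cite{Nowak} found finitely
generated groups for which only the asymptotic dimension is finite.

Countable locally finite groups are a natural place to study this gap, since
they have asymptotic dimension zero \cite{Smith}. Brodskiy, Dydak, Levin and
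Mitra \cite{BDLM} gave such a group a proper invariant metric of infinite
Assouad-Nagata dimension. Brodskiy, Dydak and Lang \cite{BDL} then asked whether
$0$ and $\infty$ are the only possible values. In fact all values occur.

\begin{Thm}[Higes \cite{Higes}]\label{HigesTheorem}
Every $n\in\{0,1,2,\dots,\infty\}$ is the asymptotic Assouad-Nagata dimension of
some locally finite group with a proper left invariant metric.
\end{Thm}

Higes' examples are direct sums of rescaled finite tori. For the upper bound he
takes linearly controlled covers of $\ZZ^n$ from \cite{Lang}, moves them to the
tori by means of $2^n$ reflections, and transfers them to the direct sum. For
the lower bound he embeds $[0,1]^n$ in an asymptotic cone, and then uses the
dimension inequality for cones of \cite{DH} and the equality $\dim[0,1]^n=n$.
Sledd \cite{Sledd} later realized all positive dimensions on a single group. His
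argument uses Higes' lower bound, the case $n=1$ of Higes' upper bound, and the
product theorem for Assouad-Nagata dimension.

In Section \ref{Groups} we prove Theorem \ref{HigesTheorem} without cones,
ultrafilters, reflections, product theorems or imported covers. We keep the
rescaled tori, but measure distance by the maximum over all cyclic coordinates,
so that each coordinate can be followed separately. At a given scale at most $n$
coordinates matter. We give each of them one of $n+1$ labels and sort the group
elements by a \emph{label that is missing}. This is the whole upper bound, and
it gives the control function $2ns$, whereas the constant in \cite{Higes} is
exponential in $n$. The lower bound follows at once from the Hex lemma, which we
prove in Section \ref{Cubes}.

The ingredients have earlier sources. Rescaled sums of cyclic groups come from
\cite{BDLM} and \cite{Higes}. The observation that one summand matters at each
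scale is due to Higes; see also \cite{Bedwell}. The missing label describes the
classical cover by diagonally shifted cubes, familiar from the work of
Kolmogorov and Ostrand on superpositions \cite{Ostrand}. The Hex lemma is Gale's
\cite{Gale}, and a similar lemma is used to bound control functions from below
in \cite[Section 2]{BDL}. Our contribution is to apply these devices directly in
the group, where they replace all the intermediate results listed above.

Two further statements follow from the same estimates. Corollary \ref{Gap}
recovers Higes' countable groups with a prescribed gap between the two
dimensions. Section \ref{Cones} gives locally finite groups of every
Assouad-Nagata dimension whose asymptotic cones are all ultrametric.

\section{Control functions and cubes}\label{Cubes}

For $s>0$, an {\it $s$-chain} in a metric space is a finite sequence in which
consecutive points are at distance less than $s$.

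\begin{Def}
A nondecreasing function $D:\RR_+\to\RR_+$ is an {\it $n$-dimensional control
function} of a metric space $X$ if for every $s>0$ one can write
$X=U_0\cup\dots\cup U_n$ so that any $s$-chain lying in a single $U_c$ has its
ends at distance at most $D(s)$. The sets $U_c$ may be empty.

The least $n$ for which such a $D$ exists is the {\it asymptotic dimension}
$\asdim X$. Requiring $D(s)=Cs+b$ defines the {\it asymptotic Assouad-Nagata
dimension} $\asdim_{AN}X$, and requiring $D(s)=Cs$ defines the
{\it Assouad-Nagata dimension} $\dim_{AN}X$. In each case the value is $\infty$
if there is no such $n$.
\end{Def}

Clearly $\asdim X\le\asdim_{AN}X\le\dim_{AN}X$. Subsets of $\RR^p$ will always
carry the maximum metric. The proof of the next lemma is a variant of Gale's,
written with distance functions.

\begin{Lem}[Hex lemma \cite{Gale}]\label{Hex}
Let $m,p\ge1$ and $\{0,\dots,m\}^p=V_1\cup\dots\cup V_p$. Then some $V_i$
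contains a $2$-chain from the face $x_i=0$ to the face $x_i=m$.
\end{Lem}

\begin{proof}
Suppose not. Let $L_i$ be the set of points joined to the face $x_i=0$ by a
$2$-chain in $V_i$, and let $R_i=V_i\setminus L_i$. Then $x_i\le m-1$ on $L_i$,
$x_i\ge1$ on $R_i$, and points of $L_i$ are at distance at least $2$ from points
of $R_i$. For $x\in[0,m]^p$ put
\[
\ell_i(x)=\max\{0,\,1-d(x,L_i)\},\qquad r_i(x)=\max\{0,\,1-d(x,R_i)\},
\]
where $d(x,\emptyset)=\infty$. The three facts just noted give
$\ell_i(x)\le m-x_i$, $r_i(x)\le x_i$ and $\ell_i(x)r_i(x)=0$. Hence
$x\mapsto\big(x_i+\ell_i(x)-r_i(x)\big)_{i=1}^p$ is a continuous map of
$[0,m]^p$ into itself, and by Brouwer's theorem it has a fixed point $x$. There
$\ell_i(x)=r_i(x)=0$, so $d(x,V_i)\ge1$, for every $i$. This is impossible,
because $x$ is within $1/2$ of a point of $\{0,\dots,m\}^p$.
\end{proof}

\section{Locally finite groups of prescribed Assouad-Nagata dimension}
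\label{Groups}

For $k\ge1$ let $a_k=2^{k!}$, so that $a_{k+1}=a_k^{k+1}$. Regard the finite
cyclic group $Z_k=a_k\ZZ/a_{k+1}\ZZ$ as a subgroup of the circle
$\RR/a_{k+1}\ZZ$, and write $|z|$ for the distance from $z$ to $0$ along this
circle. Then
\begin{equation}\label{Range}
a_k\le|z|\le a_{k+1}/2\qquad\text{for every nonzero }z\in Z_k.
\end{equation}
For $n\in\{0,1,2,\dots,\infty\}$ define
\[
G_n=\bigoplus_{k\ge1}Z_k^{\min\{n,k\}},\qquad
d(g,h)=\max_{k,i}|g_{k,i}-h_{k,i}|.
\]
We call the entries $g_{k,i}\in Z_k$ the {\it coordinates of level $k$} of $g$.

The group $G_n$ is locally finite, being a direct sum of finite groups. The
function $d$ is an invariant metric, being the maximum of invariant metrics on
the coordinates. It is also {\it proper}, that is, its balls are finite: by
\eqref{Range}, if $d(0,g)<a_k$ then all coordinates of $g$ of level at least $k$
vanish.

We begin with the upper bound.

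\begin{Lem}\label{Upper}
If $1\le n<\infty$, then $D(s)=2ns$ is an $n$-dimensional control function of
$(G_n,d)$.
\end{Lem}

\begin{proof}
Given $s>0$, take the least $k\ge1$ with $a_{k+1}\ge(n+1)s$. Cut the circle
$\RR/a_{k+1}\ZZ$ into $(n+1)\big\lfloor\frac{a_{k+1}}{(n+1)s}\big\rfloor$ equal
half-open arcs. Their length $r$ satisfies $s\le r<2s$. Label the arcs
$0,1,\dots,n,0,1,\dots,n,\dots$ in cyclic order, and for $c=0,\dots,n$ set
\[
U_c=\{g\in G_n:\text{no coordinate of level $k$ of $g$ lies in an arc labelled
$c$}\}.
\]
There are $n+1$ labels and at most $n$ coordinates of level $k$, so these sets
cover $G_n$. Now follow one coordinate, of level $j$, along an $s$-chain in
$U_c$.
\begin{enumerate}
\item If $j>k$, it is constant by \eqref{Range}, since $a_j\ge a_{k+1}\ge s$.
\item If $j=k$, it can neither enter nor jump over an arc labelled $c$, since
$r\ge s$. So it stays in one arc of length $nr<2ns$.
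\item If $j<k$, it lies on a circle of length $a_{j+1}<(n+1)s\le2ns$, by the
choice of $k$.
\end{enumerate}
Thus the ends of the chain are at distance at most $2ns$.
\end{proof}

With fewer sets, not even polynomial control is possible.

\begin{Lem}\label{Lower}
Let $p$ be an integer with $1\le p\le n\le\infty$. No $(p-1)$-dimensional
control function $D$ of $(G_n,d)$ is bounded above by a polynomial.
\end{Lem}

\begin{proof}
Let $k\ge p$ and $m=a_{k+1}/(2a_k)$. Map $\{0,\dots,m\}^p$ into
$Z_k^p\subset G_n$ by $x\mapsto a_kx$. Each coordinate stays in a half circle,
so this map multiplies all distances by $a_k$. Pull back the cover by $p$ sets
that $D$ provides for $s=2a_k$. By Lemma \ref{Hex}, one set of that cover
contains a $2a_k$-chain whose ends are at distance $a_km$. Therefore
\[
D(2a_k)\ge a_km=\tfrac12\,a_k^{k+1}\qquad\text{for all }k\ge p,
\]
which rules out a polynomial bound.
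\end{proof}

Theorem \ref{HigesTheorem} now follows, in this explicit form.

\begin{Thm}\label{Main}
For every $n\in\{0,1,2,\dots,\infty\}$,
\[
\asdim_{AN}(G_n,d)=\dim_{AN}(G_n,d)=n.
\]
\end{Thm}

\begin{proof}
The group $G_0$ is trivial. For $n\ge1$, Lemma \ref{Lower} gives
$\asdim_{AN}(G_n,d)\ge n$. If $n$ is finite, Lemma \ref{Upper} gives
$\dim_{AN}(G_n,d)\le n$.
\end{proof}

\begin{Rem}
In an ultrametric space the ends of an $s$-chain are less than $s$ apart, so
$\dim_{AN}=0$. Thus an infinite example for $n=0$ is $\bigoplus_{k\ge1}\ZZ/2\ZZ$,
with distinct elements $g,h$ at distance $\max\{k:g_k\ne h_k\}$.
\end{Rem}

\begin{Cor}[Higes \cite{Higes}]\label{Gap}
Let $0\le q<\infty$ and $0\le n\le\infty$. With the maximum metric, which is
proper and invariant, the group $H=\ZZ^q\oplus G_n$ satisfies $\asdim H=q$ and
$\asdim_{AN}H=q+n$.
\end{Cor}

\begin{proof}
We may assume $q+n\ge1$. Repeat the proofs of Lemmas \ref{Upper} and \ref{Lower}
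with $q+n$ in place of $n$, counting the $q$ integer coordinates among those of
the chosen level $k$. In the first proof, the real line is also cut into
half-open intervals of length $r$, labelled periodically. This gives
$\asdim_{AN}H=q+n$.

To see that $\asdim H\le q$, define $U_0,\dots,U_q$ from the integer coordinates
alone, using $q+1$ labels and intervals of length $s$. Along an $s$-chain in
$U_c$ these coordinates move by at most $qs$, and the others can change only at
the finitely many levels $j$ with $a_j<s$. So the distance between the ends is
bounded in terms of $s$. Finally, if $q\ge1$, Lemma \ref{Hex} applied in $\ZZ^q$
shows that a $(q-1)$-dimensional control function would have $D(2)\ge m$ for
every $m$.
\end{proof}

\section{Examples with ultrametric cones}\label{Cones}

Dydak and Higes \cite{DH} asked the second question of the abstract. One of the
answers in \cite{Higes} takes the logarithm of a word metric on a wreath
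product, and uses a criterion for ultrametric cones attributed there to Gromov.
We apply the same change of metric to $G_n$.

An {\it asymptotic cone} of a metric space $(X,\rho)$ is determined by a
nonprincipal ultrafilter $\omega$, points $c_j\in X$, and numbers $\lambda_j>0$
with $\lim_\omega\lambda_j=\infty$. It consists of the sequences $(x_j)$ with
$\lim_\omega\rho(x_j,c_j)/\lambda_j<\infty$. The distance is
$\lim_\omega\rho(x_j,y_j)/\lambda_j$, and sequences at distance zero are
identified.

\begin{Thm}
For every $n\in\{0,1,2,\dots,\infty\}$, the function $\rho=\log_2(1+d)$ is a
proper invariant metric on $G_n$ such that:
\begin{enumerate}
\item every asymptotic cone of $(G_n,\rho)$ is ultrametric;
\item $\asdim_{AN}(G_n,\rho)=\dim_{AN}(G_n,\rho)=n$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $u,v\ge0$ we have $1+u+v\le(1+u)(1+v)$, so $\rho$ is a metric. It is proper
and invariant because $d$ is. Also $1+u+v\le2(1+\max\{u,v\})$, whence
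\[
\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}+1.
\]
Dividing by $\lambda_j$ and passing to the limit proves (1).

For (2) we may assume $n\ge1$. An $s$-chain for $\rho$ is the same as a
$(2^s-1)$-chain for $d$. Bernoulli's inequality gives
$\log_2\big(1+2n(2^s-1)\big)\le2ns$ for finite $n$, so
$\dim_{AN}(G_n,\rho)\le n$ by Lemma \ref{Upper}. Conversely, if $Cs+b$ were a
$(p-1)$-dimensional control function for $\rho$ with $1\le p\le n$, then
$2^b(1+s)^C$ would be one for $d$, contrary to Lemma \ref{Lower}.
\end{proof}

\end{document}
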